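\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bL}{\mathbf L}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\sP}{\mathsf P}
\newcommand{\bM}{\bar M}
\newcommand{\bF}{\bar F}
\newcommand{\bG}{\bar G}
\newcommand{\ha}{h^{(\alpha)}}

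\begin{document}
\title{A short proof of the rarefaction wave limit\\ for the Vlasov--Maxwell--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Wang, Xu, Yang and Zhong recently showed that solutions of the two-species
Vlasov--Maxwell--Landau system with Coulomb or very soft potential converge to a rarefaction
wave, on any time interval, as the Knudsen number vanishes. We give a short proof for the same
data and the same range of parameters, with a better dependence on the length of the interval.
The proof consists of two energy inequalities. In the first, a weight that increases across the
wave gives a good sign at every order of differentiation. In the second, a velocity weight that
depends on the final time reduces the weighted energy to the supremum in time of the first
energy. No dissipation of the fluid variables or of the electromagnetic field is needed.
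\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The model and previous results}
Let $F_\pm(t,x,v)$, with $x\in\R$ and $v\in\R^3$, be the densities of ions and electrons. Put
$F_1=F_++F_-$, $F_2=F_+-F_-$ and $F=(F_1,F_2)$. The one-dimensional two-species
Vlasov--Maxwell--Landau (VML) system with Knudsen number $\eps\in(0,1)$ is
\begin{equation}\label{VML}
\left\{\begin{aligned}
&\p_tF+v_1\p_xF+(E+v\times B)\cdot\nabla_vJF=\eps^{-1}Q(F_1,F),\\
&\p_tE=(0,-\p_xB_3,\p_xB_2)-\int vF_2\,dv,\qquad \p_xE_1=\int F_2\,dv,\\
&\p_tB=(0,\p_xE_3,-\p_xE_2),\qquad B_1=0.
\end{aligned}\right.
\end{equation}
Here $J(F_1,F_2)=(F_2,F_1)$. The Landau operator acts componentwise on its second
argument:\footnote{The background distribution always occupies the first slot. The collision term
for $F_2$ is written $Q(F_2,F_1)$ in \cite{WXYZ}. The null space and the coercivity used there
are those of the physical operator written here.}
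\[
Q(f,g)=\nabla_v\cdot\int\varphi(v-u)\{f(u)\nabla g(v)-\nabla f(u)g(v)\}\,du,\qquad
\varphi(z)=|z|^{\gamma}(|z|^2\mathbb I-z\otimes z).
\]
We take $-3\le\gamma<-2$; the Coulomb case is $\gamma=-3$.

Global solutions of the VML system near a global Maxwellian were constructed in
\cite{Duan,Wang}. Limits to smooth Euler--Maxwell flows were justified in \cite{DYY2} for
Boltzmann collisions and in \cite{LLXZ} for Landau collisions. For rarefaction waves of the
Boltzmann equation, stability was proved in \cite{LYYZ} and the hydrodynamic limit in \cite{XZ}.
The corresponding limit for the Landau equation is due to Duan, Yang and Yu \cite{DYY}.

For \eqref{VML}, the limit to a rarefaction wave is the theorem of Wang, Xu, Yang and Zhong
\cite{WXYZ}. They derive a system of Navier--Stokes--Maxwell type for the moments. They then
treat derivatives of orders zero, one and two by different methods, and recover in turn the
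dissipation of velocity, temperature, density, charge and field. Our purpose is to prove their
theorem without these steps. We use no result of \cite{WXYZ}. The facts about the linearized
Landau operator that we quote are listed in Lemma~\ref{known}.

\subsection{Macro-micro decomposition}
With the gas constant $R=\frac23$, write
\[
M_{[\rho,u,\theta]}=\rho(2\pi R\theta)^{-3/2}e^{-|v-u|^2/(2R\theta)},\qquad
\mu=M_{[1,0,3/2]}.
\]
Let $M=M_{[\rho,u,\theta]}$ have the same mass, momentum and energy as $F_1$, and let
$n=\int F_2\,dv$. Following \cite{LYY,WXYZ}, define $G_1$ and $G_2$ by
\[
F_1=M+G_1,\qquad F_2=\frac n\rho M+G_2 .
\]
Let $L_Mf=Q(M,f)+Q(f,M)$, and let $P_1$ be the orthogonal projection onto $(\ker L_M)^\perp$ in
$L^2(M^{-1}dv)$. We need this nonlinear decomposition only to state the theorem.

\subsection{Rarefaction wave and approximation}
Let the states $(\rho_\pm,u_\pm,\theta_\pm)$, with $u_\pm=(u_{1\pm},0,0)$, be joined by a
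3-rarefaction wave of the Euler equations. With the sound speed $c_s=(5R\theta/3)^{1/2}$, the
quantities $\theta\rho^{-2/3}$ and $u_1-3c_s$ are constant on the wave curve. We parametrize this
curve by $w=u_1+c_s\in[w_-,w_+]$.

The Riemann solution $(\rho^r,u^r,\theta^r)$ corresponds to $w^r(t,x)$, the point of $[w_-,w_+]$
nearest to $x/t$. As in \cite{Xin}, the smooth wave $(\bar\rho,\bar u,\bar\theta)$ corresponds to
the solution of
\begin{equation}\label{burgers}
w_t+ww_x=0,\qquad w(0,x)=w_0(x):=\frac{w_++w_-}2+\frac{w_+-w_-}2\tanh\frac x\delta ,
\end{equation}
and it solves the Euler equations exactly. Put
\[
\bM=M_{[\bar\rho,\bar u,\bar\theta]},\qquad
\eta_0=\sup_{t,x}\big(|\bar\rho-1|+|\bar u|+|\bar\theta-\tfrac32|\big).
\]
The microscopic correction of \cite{LYYZ} is
\begin{equation}\label{G1}
\bG_1=\frac{\eps}{R\theta}L_M^{-1}P_1\Big[v_1\Big(\frac{|v-u|^2}{2\theta}\p_x\bar\theta
+v_1\p_x\bar u_1\Big)M\Big].
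\end{equation}

\subsection{Notations and main results}
We write $|\cdot|_2$ for the norm of $L^2_v$, and $\|\cdot\|$ for that of $L^2_x$ or $L^2_{x,v}$.
Let $\vv=(1+|v|^2)^{1/2}$ and $\p^\alpha_\beta=\p_t^{\alpha_1}\p_x^{\alpha_2}\p_v^\beta$. For
$a\in(\frac13,1)$ set
\[
s_0=\eps^{-a/2},\qquad s_1=\eps^{a/2},\qquad s_2=\eps^{1+a/2},\qquad s_\alpha=s_{|\alpha|}.
\]
Let $Y=(E,B)$, $V=(\rho-\bar\rho,u-\bar u,\theta-\bar\theta,n)$ and
$\bg=\mu^{-1/2}(G_1-\bG_1,G_2)$. With $q(t)=q_2(1+t)^{-q_1}$, the energy functional of
\cite{WXYZ} is
\[
\tE(t)=\sum_{|\alpha|\le2}s_\alpha^2\|\p^\alpha(V,Y)\|^2
+\sum_{|\alpha|+|\beta|\le2}s_\alpha^2
\big\|\vv^{2(l-|\alpha|-|\beta|)}e^{q(t)\vv^2/2}\p^\alpha_\beta\bg\big\|^2 .
\]
Initial data are assumed to satisfy the two constraints in \eqref{VML}. Their time derivatives
are computed from the equations.

\begin{thm}\label{main}
Fix $\gamma\in[-3,-2)$, $l\ge2$ and $q_2\in(0,\frac12)$. There are positive constants $\eta_*$,
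$\eps_1$ and $C_0$, depending only on these three numbers, with the following property. Let
$\eta_0\le\eta_*$, $a\in(\frac13,1)$, $\delta\in(0,1]$, $q_1\in(0,1)$ and $T>0$. Put
\[
K=\frac{\eps^{2-a}+\eps^{1+a}}{\delta^3},\qquad
\Lambda=\max\Big\{\tE(0),\ (1+T)\frac{\eps^{2-a}}{\delta^2}\Big\},
\]
and assume that
\begin{equation}\label{hyp}
\tE(0)\le K,\qquad (1+T)^3K\le\eps_1\eps,\qquad (1+T)^3K^{1/2}\le q_1q_2 .
\end{equation}
Then the Cauchy problem for \eqref{VML} has a solution on $[0,T]$, and
\begin{equation}\label{mainest}
\sup_{0\le t\le T}\Big\{\tE(t)+\Big\|\frac{(F_1-\bM,F_2)}{\sqrt\mu}\Big\|^2_{L^\infty_xL^2_v}
+\|(E,B)\|^2_{L^\infty_x}\Big\}\le C_0\Lambda\le C_0(1+T)K .
\end{equation}
The solution is unique in the class
\begin{equation}\label{class}
\mu^{-1/2}(F_1-\bM,F_2)\in L^\infty(0,T;H^2_{x,v}),\qquad (E,B)\in L^\infty(0,T;H^2_x).
\end{equation}
\end{thm}

\begin{thm}\label{rate}
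In the setting of Theorem~\ref{main}, for $0<t\le T$,
\[
\Big\|\frac{(F_1-M_{[\rho^r,u^r,\theta^r]},F_2)(t)}{\sqrt\mu}\Big\|_{L^\infty_xL^2_v}
+\|(E,B)(t)\|_{L^\infty_x}\le \frac{C\delta}t\big[\ln(1+T)+|\ln\eps|\big].
\]
In particular, for $\delta=(1+T)^{2/5}\max\{\eps^{(1-a)/5},\eps^{(3a-1)/5}\}$ the left side is at
most
\[
Ct^{-1}(1+T)^{2/5}\big[\ln(1+T)+|\ln\eps|\big]\big(\eps^{(1-a)/5}+\eps^{(3a-1)/5}\big).
\]
\end{thm}

\begin{rem}[Comparison with \cite{WXYZ}]
These are Theorems 1.1 and 1.2 of \cite{WXYZ}. The hypotheses there imply \eqref{hyp}, and the
factor $(1+T)^2$ there has become $1+T$.

One constant needs comment. The bound for $\tE$ is displayed in \cite{WXYZ} as $(1+T)^2K$, with
no constant in front. Estimate \eqref{mainest} gives exactly this if $T\ge C_0$. It also does so
for every $T$ if $\delta\le1/C_0$ and $\tE(0)\le K/C_0$. In the remaining cases we obtain it only
up to the factor $C_0$.

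A constant also multiplies the initial energy in \cite[(6.1)]{WXYZ}. For small $T$ it cannot be
avoided, because $\tE$ is not the acoustic energy. To see this, fix $\delta$ and $a>\frac12$. Take
data with $\bg=0$, $Y=0$ and $V=\eps^{1-a}(0,(\psi,0,0),\zeta,0)$, where
$\psi,\zeta\in C_c^\infty(\R)$. As $\eps\to0$, the equations give
\[
\eps^{a-2}\tE(0)\to\|(\psi,\zeta)\|^2,\qquad
\eps^{a-2}\tE'(0)\to\frac43\int(\bar\theta-1)\psi\zeta_x\,dx+O(\delta^{-1})\|(\psi,\zeta)\|^2 .
\]
Oscillating profiles therefore yield $\tE(0)=K$ and $\tE'(0)>2K$. This computation is not used
below.
\end{rem}

\begin{rem}[Two key points]
We subtract an explicit approximate solution and measure the remainder in two norms. One is built
on $\bM$ and the other on a Gaussian independent of $x$. This is the scheme of Caflisch
\cite{Caf}, developed for the VML system in \cite{LLXZ}. There the background is independent of
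$\eps$, and a long Hilbert expansion pays for a power of $\eps$ lost between the two norms. Here
we can afford to lose no power of $\delta$ or of $\eps$.

\textbf{1.} \emph{No loss in $\delta$.} The terms carrying the factor $w_x\lesssim\delta^{-1}$
need a sign. We insert the weight $e^{kw}$ with $k$ large, in the spirit of Goodman's weights for
transversal families \cite{Goo}. It damps every mode slower than the wave, and genuine
nonlinearity damps the remaining one. We also differentiate the moments and the microscopic part
separately, much as in Kato's adiabatic theory \cite{Kato}. One computation then covers all
derivatives.

\textbf{2.} \emph{No loss in $\eps$.} The weighted estimate has a source equal to $\eps^{-1}$
times the first energy. Integrating it in time is what would require macroscopic dissipation.
Instead we fix the final time $t_*$ and multiply the weight by
\[
\varpi=\frac{\vv}{\vv+b(t_*-t)/\eps}.
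\]
The collisions absorb $\p_t\varpi$, and the factor $\eps^{-1}$ becomes a kernel whose integral in
$t$ is bounded. This is an energy version of the Duhamel arguments of \cite{GMM,CM}.

As in \cite{WXYZ}, we also use the time-dependent Gaussian weight of \cite{DYZ,Duan} and Guo's
hierarchy of polynomial weights \cite{Guo2}.
\end{rem}

Section~\ref{s2} sets up the remainder equation and states the a priori estimate.
Sections~\ref{s3} and~\ref{s4} prove the two energy inequalities, and Section~\ref{s5} deduces the
theorems. The Appendix treats the smooth wave, the collision operator and local existence.

\section{Reformulation and a priori estimate}\label{s2}

\subsection{Reformulation}
From now on \eqref{hyp} is assumed and $\kappa:=\Lambda^{1/2}$. The constants $c$, $C$ and those
implicit in $\lesssim$ depend only on $\gamma,l,q_2$. They do not depend on $\eta_*$ and $\eps_1$,
which are chosen last. Since $\Lambda\le(1+T)K$, we have
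\begin{equation}\label{small}
\eps^a\le\eps_1\delta,\quad (1+T)\Lambda\le\eps_1\eps,\quad (1+T)\eps\delta^{-2}\le\eps_1,\quad
\kappa T\le\eps_1,\quad q(t)\le q_2-\kappa t\ \text{ on }[0,T].
\end{equation}
The last inequality holds because $-q'\ge q_1q_2(1+T)^{-2}\ge\kappa$.

By Lemma~\ref{wave}, every smooth function $\Phi$ of $w$ satisfies
\begin{equation}\label{dw}
|\p^\alpha\Phi(w)|\lesssim\delta^{1-|\alpha|}w_x\lesssim\delta^{-|\alpha|}\qquad(|\alpha|\ge1).
\end{equation}
The scale factors obey
\begin{equation}\label{scale}
\eps s_j\le s_{j+1}\le\eps^as_j,\qquad s_j\delta^{-i}\le\eps_1^i\,s_{j-i}.
\end{equation}
Thus in Leibniz' formula each $(t,x)$-derivative that falls on the wave gains a factor $\eps_1$.

Write $\cT=\p_t+v_1\p_x$, $Z=E+v\times B$, $\be_1=(1,0)$ and $\be_2=(0,1)$. The Euler equations
say that $\cT\bM$ has zero mass, momentum and energy. Hence we may define
\[
\bG=\eps L_{\bM}^{-1}\cT\bM,\qquad \bF=\bM+\bG,\qquad h=F-\bF\be_1 .
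\]
Note that $\bG$ is \eqref{G1} evaluated at $M=\bM$. The remainder $h=(h_1,h_2)$ solves
\begin{equation}\label{heq}
\cT h+Z\cdot\nabla_vJh-\eps^{-1}Q(\bF+h_1,h)=S:=
\eps^{-1}Q(h_1,\bF)\be_1-Z\cdot\nabla_v\bF\,\be_2+r\be_1,
\end{equation}
where $r=\eps^{-1}Q(\bG,\bG)-\cT\bG$.

Fix $\nu\in(\frac12+q_2,1)$. The substitution $v\mapsto u+\sqrt{R\theta}\,v$ turns $L_M$ into a
multiple of $L_\mu$. So Lemma~\ref{known}(iii) shows that $\bG_1$ is $\eps w_x$ times a smooth
function of $(w,\rho,u,\theta,v)$. For $(\rho,u,\theta)$ near $(1,0,\frac32)$, all derivatives of
this function are $O(\mu^\nu)$. With \eqref{dw} we obtain
\begin{equation}\label{prof}
|\p^\alpha_\beta\bM|\lesssim\delta^{-|\alpha|}\mu^\nu,\qquad
|\p^\alpha_\beta\bG|\lesssim\eps\delta^{-1-|\alpha|}\mu^\nu,\qquad
|\p^\alpha_\beta r|\lesssim\eps\delta^{-1-|\alpha|}w_x\,\mu^\nu .
\end{equation}

\subsection{A priori estimate}
For $j=0,1,2$ let $W_j=\mu^{-1/2}\vv^{2(l-j)}e^{(q_2-\kappa t)\vv^2/2}$. If $\eta_*$ and $\eps_1$
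are small compared with $q_2$, then for every $N$
\begin{equation}\label{gap}
\vv^N\bM^{-1/2}\le C_NW_2,\qquad \vv^NW_0\,\mu^\nu\le C_N .
\end{equation}
Our two energies are
\begin{align*}
\cH(t)&=\sum_{|\alpha|\le2}s_\alpha^2\big(\|\p^\alpha Y\|^2+\|\bM^{-1/2}\p^\alpha h\|^2\big),\\
\cE(t)&=\sum_{|\alpha|\le2}s_\alpha^2\|\p^\alpha Y\|^2
+\sum_{|\alpha|+|\beta|\le2}s_\alpha^2\|W_{|\alpha|+|\beta|}\p^\alpha_\beta h\|^2 .
\end{align*}
For $\xi\in\R^3$ and a weight $m>0$, put
\[
|\xi|_v^2=\vv^\gamma\big(|\xi|^2+|v\times\xi|^2\big),\qquad
|f|_{\sigma,m}^2=\int m^2\big(|\nabla_vf|_v^2+\vv^{\gamma+2}|f|^2\big)dv,\qquad
|f|_*=|\vv^7f|_2 .
\]
We write $\|f\|_{\sigma,m}$ for the $L^2_x$ norm of $|f|_{\sigma,m}$. Let $\cV_j$ be the space
with squared norm $\int(\|f\|^2_{\sigma,W_j}+\|\vv W_jf\|^2)\,dt$. A solution is called
\emph{regular} if each function inside a norm in $\cE$ is continuous in $t$ with values in $L^2$,
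and $\p^\alpha_\beta h\in\cV_{|\alpha|+|\beta|}$ for $|\alpha|+|\beta|\le2$. For such solutions the
energy identities below are justified by a radial cutoff in $v$ and mollification in $(t,x)$.

For functions of $x$ with values in a Hilbert space, we have
\begin{equation}\label{agmon}
\|f\|^2_{L^\infty_x}\le2\|f\|\,\|\p_xf\|\le s_0^2\|f\|^2+s_1^2\|\p_xf\|^2 .
\end{equation}
Since $s_1s_2=\eps^{1+a}$, it follows that
\begin{equation}\label{sob}
\sup_x\big(|\p^\alpha Y|+|W_2\p^\alpha_\beta h|_2\big)\lesssim\eps^{-|\alpha|(1+a)/2}\cE^{1/2}
\qquad(|\alpha|+|\beta|\le1).
\end{equation}
In products, the loss at $|\alpha|=1$ is handled by
\begin{equation}\label{loss}
s_2\,\eps^{-(1+a)/2}\le s_1,\qquad s_1\,\eps^{-(1+a)/2}\le\eps^{-1/2}s_0 .
\end{equation}

\begin{lem}\label{equiv}
We have $\cE(0)\lesssim\tE(0)$. Moreover $\tE(t)\lesssim\cE(t)$ whenever $\cE(t)\le\eps$.
\end{lem}
\begin{proof}
We have $h=\sqrt\mu\,\bg+\Psi$, where $\Psi=(M-\bM+\bG_1-\bG,\,nM/\rho)$. The term $\Psi$ is a
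smooth function of $(w,\eps w_x,V,v)$. It vanishes at $V=0$, and its derivatives are $O(\mu^\nu)$
for small $V$. Put $[V]=\sum_{|\alpha|\le2}s_\alpha\|\p^\alpha V\|$, which controls
$\|V\|_{L^\infty}$. If $[V]$ is small, the chain rule together with \eqref{dw}, \eqref{scale},
\eqref{agmon} and \eqref{loss} gives
\[
\sum_{|\alpha|+|\beta|\le2}s_\alpha\|W_0\p^\alpha_\beta\Psi\|
\lesssim[V]+s_2\|\nabla_{t,x}V\|_{L^\infty}\|\nabla_{t,x}V\|\lesssim[V]+[V]^2\lesssim[V].
\]
Conversely, $V$ is a smooth function of $w$ and of the moments of $h$, and it vanishes with these
moments. So the same computation gives $[V]\lesssim\cE^{1/2}$ when $\cE$ is small.

Commuting $\p_\beta$ with $\mu^{\pm1/2}$ costs one factor $\vv$ for each derivative removed, and
the weights allow $\vv^2$. Finally $q(t)\le q_2-\kappa t$, with equality at $t=0$.
\end{proof}

\begin{prop}[A priori estimate]\label{apriori}
There is a constant $C_1$ such that the following holds when $\eta_*$ and $\eps_1$ are small. If a
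regular solution on $[0,t_1]\subset[0,T]$ satisfies
\begin{equation}\label{boot}
\cE(t)\le\eps_1^{-1/4}\Lambda
\end{equation}
on that interval, then $\cE(t)\le C_1\Lambda$ there.
\end{prop}

This follows at once from Lemmas~\ref{basic} and~\ref{weighted} below. Note that \eqref{boot}
implies $\cE\le\eps_1^{3/4}\eps$.

\section{Basic energy estimates}\label{s3}

\subsection{A positive form on the macro-components}
For pairs $f=(f_1,f_2)$ we use the inner product
$\langle f,\tilde f\rangle=\int f\cdot\tilde f\,\bM^{-1}dv$, and we abbreviate
$|f|_\sigma=|f|_{\sigma,\bM^{-1/2}}$. Define
\[
\bL f=Q(\bM,f)+Q(f_1,\bM)\be_1,\qquad
\Pi f=\Big(\int\big(1,v,\tfrac12|v|^2\big)f_1\,dv,\ \int f_2\,dv\Big)\in\R^6 .
\]
The kernel of $\bL$ is $\bM\operatorname{span}\{1,v,|v|^2\}\times\R\bM$, and its orthogonal
complement is $\ker\Pi$. Let $\sP=\sP(w)$ be the inverse of $\Pi:\ker\bL\to\R^6$. Put
\[
(U,\tilde U)_w=\langle\sP U,\sP\tilde U\rangle,\qquad A(w)=\Pi v_1\sP,\qquad \chi=\bM'/\bM ,
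\]
where a prime on a function of $w$ denotes $\p_w$.

We have $\langle\sP U,f\rangle=(U,\Pi f)_w$, so $A$ is self-adjoint for $(\cdot,\cdot)_w$. The
matrix $A$ consists of the Jacobian of the Euler flux and the scalar block $\bar u_1$. Its
eigenvalues are $\bar u_1-\bar c_s$, $\bar u_1$ and the simple eigenvalue $w=\bar u_1+\bar c_s$.

\begin{lem}\label{form}
For all sufficiently large $k$, for $j=0,1,2$ and for all $U\in\R^6$,
\[
\cQ_j(U):=\frac k2\big(U,(w-A)U\big)_w+\frac12\big\langle(v_1-w)\chi\sP U,\sP U\big\rangle
+j\,(U,A'U)_w\ge c|U|^2 .
\]
\end{lem}
\begin{proof}
Since $\cT\bM=w_x(v_1-w)\chi\bM$, the Euler equations read
\begin{equation}\label{euler}
\int(v_1-w)\chi\psi\bM\,dv=0\qquad\text{for all }\psi\in\operatorname{span}\{1,v,|v|^2\}.
\end{equation}
Thus $U_*=\Pi(\chi\bM\be_1)$ satisfies $AU_*=wU_*$. The first term of $\cQ_j$ is nonnegative and
vanishes only on $\R U_*$. By compactness of the unit sphere and of the set of states, it suffices
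to show that the sum of the other two terms is positive at $U_*$.

Differentiating $AU_*=wU_*$ and pairing with $U_*$ gives $(U_*,A'U_*)_w=(U_*,U_*)_w$. Next
differentiate \eqref{euler} with $\psi$ fixed, and then take $\psi=\chi$. The term containing
$\chi'$ vanishes, by \eqref{euler} with $\psi=\chi'$. What remains is
\[
\int(v_1-w)\chi^3\bM\,dv=\int\chi^2\bM\,dv=(U_*,U_*)_w .
\]
Hence $\cQ_j(U_*)=(j+\frac12)(U_*,U_*)_w>0$.
\end{proof}

\subsection{Estimates on the remainder and the electromagnetic field}
\begin{lem}\label{basic}
Under \eqref{boot}, we have $\cH(t)\lesssim\Lambda$ on $[0,t_1]$.
\end{lem}
\begin{proof}
Write $h=\sP U+g$ with $U=\Pi h$, so that $\Pi g=0$. For $|\alpha|\le2$ we estimate
\[
\ha:=\sP\p^\alpha U+\p^\alpha g=\p^\alpha h-\Xi_\alpha,\qquad \Xi_\alpha=[\p^\alpha,\sP]U .
\]
Put $|U|_s=\sum_{|\alpha|\le2}s_\alpha|\p^\alpha U|$. Since $\Pi\sP$ is the identity, and by
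\eqref{dw} and \eqref{scale},
\begin{equation}\label{Xi}
\Pi\cT\Xi_\alpha=\p_x\big([\p^\alpha,A]U\big),\qquad
s_\alpha|\Xi_\alpha|\lesssim\eps_1|U|_s\,\mu^\nu,\qquad
s_\alpha|\cT\Xi_\alpha|\lesssim\delta^{-1}|U|_s\,\mu^\nu .
\end{equation}
As $\bL h=\bL g$, equation \eqref{heq} gives
\begin{equation}\label{haeq}
\begin{aligned}
\cT\ha-\eps^{-1}\bL\p^\alpha g={}&-\cT\Xi_\alpha
+\eps^{-1}\big([\p^\alpha,\bL]g+\p^\alpha\mathcal N\big)\\
&-\p^\alpha(Z\cdot\nabla_v\bF)\be_2-\p^\alpha(Z\cdot\nabla_vJh)+\p^\alpha r\,\be_1,
\end{aligned}
\end{equation}
where $\mathcal N=Q(\bG,h)+Q(h_1,\bG)\be_1+Q(h_1,h)$. We multiply \eqref{haeq} by
$s_\alpha^2e^{kw}\bM^{-1}\ha$ and integrate. Here $k$ is a fixed constant, large enough for
Lemma~\ref{form} and for Step~4 below.

The good terms will be
\[
\cD=\eps^{-1}\sum_{|\alpha|\le2}s_\alpha^2\|\p^\alpha g\|_\sigma^2,\qquad
\cG=\sum_{|\alpha|\le2}s_\alpha^2\int w_x|\p^\alpha U|^2dx .
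\]
The first is supplied by $\bL$, through Lemma~\ref{coll}(iii). We shall bound the errors by
\[
\cR=\eps_1^{1/4}(\cD+\cG)
+\big(\eps\delta^{-2}\cE+\eps^{-1}\cE^2+\eps^{2-a}\delta^{-2}\big)^{1/2}(\cD+\cG)^{1/2}+\cE^{3/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{micro}
s_\alpha\|\vv\bM^{-1/2}f\|\lesssim\delta^{-1}\cE^{1/2}\quad\Longrightarrow\quad
s_\alpha^2\int|\langle f,\p^\alpha g\rangle|\,dx\lesssim\delta^{-1}\cE^{1/2}(\eps\cD)^{1/2}\le\cR .
\end{equation}
Powers of $\vv$ are harmless in checking this hypothesis, because of \eqref{gap}.

\medskip\noindent\textbf{Step 1.} \emph{Transport terms.}
The derivative of the weight contributes to the right side
\[
\frac{s_\alpha^2}2\int e^{kw}w_x\big\langle(v_1-w)(k-\chi)\ha,\ha\big\rangle\,dx .
\]
In this term and in the one coming from $\cT\Xi_\alpha$, every part that contains $\p^\alpha g$ is
$O(\cR)$ by \eqref{micro}. For the macroscopic parts we use \eqref{Xi}. With
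$\alpha^*=(\alpha_1-1,\alpha_2+1)$, Leibniz' formula, \eqref{dw} and \eqref{scale} give
\[
\p_x\big([\p^\alpha,A]U\big)=\alpha_2w_xA'\p^\alpha U-\alpha_1ww_xA'\p^{\alpha^*}U
+O\big(\eps_1s_\alpha^{-1}w_x|U|_s\big).
\]
Hence the two terms together are at most
\begin{equation}\label{step1}
-s_\alpha^2\int e^{kw}w_x\cQ_{\alpha_2}(\p^\alpha U)\,dx
+C\alpha_1s_\alpha^2\int w_x|\p^\alpha U||\p^{\alpha^*}U|\,dx+C\cR .
\end{equation}
We sum over $\alpha$ with coefficients $\lambda^{\alpha_1}$. Since $\alpha^*$ has the same length
as $\alpha$ and one time derivative fewer, and
\[
\lambda^{\alpha_1}|\p^\alpha U||\p^{\alpha^*}U|\le\lambda^{1/2}
\big(\lambda^{\alpha_1}|\p^\alpha U|^2+\lambda^{\alpha_1-1}|\p^{\alpha^*}U|^2\big),
\]
Lemma~\ref{form} bounds the sum of \eqref{step1} by $-c\,\cG+C\cR$ for a small fixed $\lambda>0$.

\medskip\noindent\textbf{Step 2.} \emph{Collision terms.}
By the conservation laws, $\Pi$ annihilates $[\p^\alpha,\bL]g$ and $\p^\alpha\mathcal N$. These
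terms are therefore tested only against $\p^\alpha g$. We have
$s_\alpha\|\p^\alpha h\|_\sigma\lesssim(\cE+\eps\cD)^{1/2}$, and
\begin{equation}\label{prod}
s_\alpha\big\||\p^{\alpha'}h|_*\,|\p^{\alpha-\alpha'}h|_\sigma\big\|
\lesssim\cE^{1/2}(\cE+\eps\cD)^{1/2}\qquad(\alpha'\le\alpha).
\end{equation}
Indeed, a factor with no $(t,x)$-derivative is $O(\cE^{1/2})$ in $L^\infty_x$ by \eqref{sob}.
Otherwise each factor has one derivative, and we use \eqref{sob} for the first factor together with
the first inequality in \eqref{loss}. By Lemma~\ref{coll}(i), \eqref{prof} and \eqref{prod}, the
collision terms are bounded by a multiple of
\[
\eps_1\cD+\eps^{-1}\big(\eps\delta^{-1}+\cE^{1/2}\big)(\cE+\eps\cD)^{1/2}(\eps\cD)^{1/2}\lesssim\cR .
\]

\medskip\noindent\textbf{Step 3.} \emph{Force and residual.}
Since $\nabla_v\cdot Z=0$, the term $\p^\alpha(Z\cdot\nabla_v\bF)\be_2$ lies in $\ker\Pi$. It is
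covered by \eqref{micro}.

The term $\p^\alpha(Z\cdot\nabla_vJh)$ contributes $O(\cE^{3/2})$. For the part
$Z\cdot\nabla_vJ\p^\alpha h$ we write $\ha=\p^\alpha h-\Xi_\alpha$ and integrate by parts in $v$.
As $J$ is symmetric, the derivative falls on $\bM^{-1}$ or on the polynomial
$\bM^{-1}\Xi_\alpha$. The other parts contain at most two derivatives of $h$. They are estimated as
in \eqref{prod}, using \eqref{gap}.

By \eqref{prof} and $\int w_x\,dx\lesssim1$, the residual contributes at most
\[
Cs_0\eps\delta^{-1}\int w_x\,s_\alpha\big(|\p^\alpha U|+|\p^\alpha g|_\sigma\big)dx
\lesssim\eps^{1-a/2}\delta^{-1}\big(\cG+\eps\delta^{-1}\cD\big)^{1/2}\le\cR .
\]

\medskip\noindent\textbf{Step 4.} \emph{The field.}
The current is $n\bar u+\mathbf j$, where $\mathbf j=\int vg_2\,dv$ satisfies
$s_\alpha\|\p^\alpha\mathbf j\|\lesssim(\eps\cD)^{1/2}$. As $\bar u_2=\bar u_3=0$, the energy
identity for the transverse Maxwell equations gives
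\[
\frac d{dt}s_\alpha^2\|\p^\alpha(E_2,E_3,B)\|^2\lesssim\cE^{1/2}(\eps\cD)^{1/2}\le\cR .
\]
By Gauss's law, the longitudinal component solves $\p_tE_1+\bar u_1\p_xE_1=-\mathbf j_1$. We have
$(\p_t+\bar u_1\p_x)e^{kw}=-k\bar c_sw_xe^{kw}$. By \eqref{dw} and \eqref{scale} we also have
$s_\alpha|[\p^\alpha,\bar u_1]\p_xE_1|\lesssim w_x|E_1|_s$. Therefore
\[
\frac d{dt}\sum_{|\alpha|\le2} s_\alpha^2\int e^{kw}|\p^\alpha E_1|^2dx
\le(C'-c'k)\int e^{kw}w_x|E_1|_s^2\,dx+C\cR\le C\cR
\]
for large $k$, because $C'$ and $c'>0$ do not depend on $k$.

\medskip\noindent\textbf{Step 5.} \emph{Conclusion.}
Adding these estimates gives $\frac d{dt}\cH_*+c(\cD+\cG)\le C\cR$, where $\cH_*$ is the sum of
the differentiated functionals. By \eqref{Xi}, $\cH_*$ is comparable to $\cH$. Young's inequality
and $\cE^{1/2}\le\eps+\eps^{-1}\cE$ now yield, for small $\eps_1$,
\[
\frac d{dt}\cH_*\lesssim\eps\delta^{-2}\cE+\eps^{-1}\cE^2+\eps^{2-a}\delta^{-2}.
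\]
By \eqref{small} and \eqref{boot}, the integral of the right side over $[0,t_1]$ is at most
$(\eps_1^{3/4}+\eps_1^{1/2}+1)\Lambda$. Finally $\cH(0)\lesssim\cE(0)\lesssim\Lambda$ by
Lemma~\ref{equiv}.
\end{proof}

\section{Weighted energy estimates}\label{s4}

\begin{lem}\label{weighted}
Under \eqref{boot}, we have $\cE(t_*)\lesssim\Lambda+\sup_{0\le t\le t_*}\cH(t)$ for every
$t_*\in[0,t_1]$.
\end{lem}
\begin{proof}
Let $b>0$ be a small constant, fixed in Step~1. For $0\le t\le t_*$ put
\[
z=\frac{b(t_*-t)}\eps,\qquad \varpi=\frac{\vv}{\vv+z},\qquad m_j=\varpi W_j .
\]
Then $\varpi\le1$, with equality at $t=t_*$. Uniformly in $z\ge0$ we have
\begin{equation}\label{varpi}
\begin{gathered}
\frac1{1+z}\le\varpi\le\frac{\vv}{1+z},\qquad
\p_t\ln m_j\le\frac b{\eps\vv}-\frac\kappa2\vv^2,\\
\nabla_v\ln m_j=\big(\tfrac12+q_2-\kappa t\big)v+O(\vv^{-1}).
\end{gathered}
\end{equation}
So parts (i) and (ii) of Lemma~\ref{coll} apply to $m_j$, with constants independent of $z$.

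Write $f=\p^\alpha_\beta h$ and $m=m_{|\alpha|+|\beta|}$. For $i=0,1,2$ define
\[
X_i=\sum s_\alpha^2\|mf\|^2,\qquad X_i^+=\sum s_\alpha^2\|\vv mf\|^2,\qquad
D_i=\sum s_\alpha^2\|f\|_{\sigma,m}^2,
\]
where the sums run over $|\beta|=i$ and $|\alpha|\le2-i$. Let $X^+=\sum_iX_i^+$, $D=\sum_iD_i$ and
$D_{<i}=\sum_{i'<i}D_{i'}$, so that $D_{<0}=0$. We apply $\p^\alpha_\beta$ to \eqref{heq}, with
$|\beta|=i$, and test with $s_\alpha^2m^2f$. The collision term is split as
$Q(\mu,h)+Q(\bF-\mu,h)+Q(h_1,h)$.

\medskip\noindent\textbf{Step 1.} \emph{The principal part.}
By Lemma~\ref{coll}(ii), the term $Q(\mu,f)$ yields the dissipation $c\eps^{-1}D_i$, up to the error
\[
C\eps^{-1}s_\alpha^2\iint_{|v|\le N}m^2|f|^2\,dv\,dx .
\]
If $i=0$, this error is $O(\eps^{-1}(1+z)^{-2}\cH)$ by \eqref{varpi}. If $i\ge1$, it is
$O(\eps^{-1}D_{<i})$, because $f$ is a velocity derivative.

The time derivative of the weight contributes at most $b\eps^{-1}D_i-\frac\kappa2X_i^+$, since
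$\vv^{-1}\le\vv^{\gamma+2}$. We fix $b=c/2$. The terms in which a velocity derivative falls on
$\mu$ are $O(\eps^{-1}(D_{<i}D_i)^{1/2})$, by Lemma~\ref{coll}(i).

The commutator with $v_1\p_x$ is $\beta_1\p_x\tilde f$, where
$\tilde f=\p^\alpha_{\beta-(1,0,0)}h$. The weight attached to $\tilde f$ is $\vv^2m$, and
\[
m^2|\p_x\tilde f||f|=\big(\vv^{-1/2}m|\p_x\tilde f|\big)
\big(\vv^{-3/2}\,\vv^2m\,|\p_{v_1}\tilde f|\big).
\]
Since $s_\alpha\le\eps^{-1}s_{|\alpha|+1}$, this commutator contributes $O(\eps^{-1}D_{<i})$.

\medskip\noindent\textbf{Step 2.} \emph{The other collision terms on the left of \eqref{heq}.}
We have $|\p_{\beta'}(\bF-\mu)|_*\lesssim\eta_0+\eps_1$. Hence Lemma~\ref{coll}(i), \eqref{scale}
and \eqref{prof} bound the contribution of $Q(\bF-\mu,h)$ by $C(\eta_0+\eps_1)\eps^{-1}D$.

Consider next $Q(\p^{\alpha'}_{\beta'}h_1,\p^{\alpha-\alpha'}_{\beta-\beta'}h)$. If
$|\alpha'|+|\beta'|\le1$, we put the first factor in $L^\infty_x$ and use \eqref{sob} and
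\eqref{loss}. Otherwise the second factor is $h$, and $\sup_x|h|_{\sigma,m_2}\lesssim D^{1/2}$ by
\eqref{agmon}. In both cases the contribution is at most
\[
C(\cE/\eps)^{1/2}\eps^{-1}D\le C\eps_1^{3/8}\eps^{-1}D .
\]

\medskip\noindent\textbf{Step 3.} \emph{The nonlinear force.}
In $Z\cdot\nabla_vJf$ we integrate by parts. Since $m$ is radial,
$|Z\cdot\nabla_vm^2|\lesssim|E|\vv m^2$.

Every other term of $\p^\alpha_\beta(Z\cdot\nabla_vJh)$ is bounded by $\vv|\p^{\alpha'}Y|$ times a
velocity derivative of $\p^{\alpha-\alpha'}h$ of total order at most $|\alpha|+|\beta|$. If
$|\alpha'|\le1$, we put $\p^{\alpha'}Y$ in $L^\infty_x$ and use \eqref{sob} and \eqref{loss}. If
$|\alpha'|=2$, we apply \eqref{agmon} to $\vv^{1/2}m_2\nabla_vh$. The total is at most
\[
C(\cE/\eps)^{1/2}\sum_{|\alpha|+|\beta|\le2}s_\alpha^2\|\vv^{1/2}mf\|^2
\lesssim(\cE/\eps)^{1/2}\eps^{1/3}\kappa^{-2/3}\big(\kappa X^++\eps^{-1}D\big).
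\]
Here we used $\kappa^{2/3}\eps^{-1/3}\vv\le\kappa\vv^2+\eps^{-1}\vv^{-1}$. By \eqref{boot}, the
coefficient on the right is at most $\eps_1^{-1/8}(\Lambda/\eps)^{1/6}\le\eps_1^{1/24}$.

\medskip\noindent\textbf{Step 4.} \emph{The source $S$.}
Now the weight falls on $\bF$ or $r$. Both are $O(\mu^\nu)$, so \eqref{gap} and \eqref{varpi} give
a factor $(1+z)^{-1}$. For instance,
\[
|\p^{\alpha'}_{\beta'}\bF|_{\sigma,m}\lesssim(1+z)^{-1}\delta^{-|\alpha'|}.
\]
We apply Lemma~\ref{coll}(i) to
$Q(\p^{\alpha'}_{\beta'}h_1,\p^{\alpha-\alpha'}_{\beta-\beta'}\bF)$. If $\beta'=0$, the first factor
satisfies $s_{\alpha'}\|\vv^7\p^{\alpha'}h\|\lesssim\cH^{1/2}$. If $\beta'\ne0$, the lower bound for
$\varpi$ gives
\[
(1+z)^{-1}s_{\alpha'}\|\vv^7\p^{\alpha'}_{\beta'}h\|\lesssim D_{<i}^{1/2}.
\]
For the other two terms of $S$ we use $s_{\alpha'}\|\p^{\alpha'}Y\|\le\cH^{1/2}$ and
$s_0\eps\delta^{-1}\|w_x\|\lesssim\eps^{-1}\Lambda^{1/2}$. Altogether $S$ contributes at most
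\[
C\eps^{-1}\big((1+z)^{-2}(\cH+\Lambda)+D_{<i}\big)^{1/2}D_i^{1/2}.
\]

\medskip\noindent\textbf{Step 5.} \emph{Conclusion.}
We have shown, for $i=0,1,2$, that
\[
\frac{dX_i}{dt}+\kappa X_i^++\frac c\eps D_i\le\frac C\eps D_{<i}
+\frac{C(\cH+\Lambda)}{\eps(1+z)^2}
+C\big(\eta_0+\eps_1^{1/24}\big)\Big(\kappa X^++\frac D\eps\Big).
\]
Let $X=\sum_i\lambda^iX_i$, with a fixed $\lambda>0$ so small that the terms $D_{<i}$ are absorbed.
For small $\eta_*$ and $\eps_1$ the last term is absorbed as well. This leaves
\[
\frac{dX}{dt}\le\frac{C(\cH+\Lambda)}{\eps(1+z)^2},\qquad\text{where}\qquad
\int_0^{t_*}\frac{dt}{\eps(1+z)^2}\le\frac1b .
\]
Since $X(0)\le\cE(0)\lesssim\Lambda$ and $\cE(t_*)\lesssim X(t_*)+\cH(t_*)$, the lemma follows.
\end{proof}

\section{Convergence rate}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{equiv} we may assume that $\cE(0)\le C_1\Lambda$. Lemma~\ref{local} gives a regular
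solution satisfying \eqref{boot} on a short interval $[0,\tau]$. Proposition~\ref{apriori} improves
this bound to $\cE\le C_1\Lambda$. We can then extend the solution by another $\tau$ and apply the
proposition again from time $0$. After finitely many steps we reach $T$, with $\cE\le C_1\Lambda$ on
$[0,T]$. Uniqueness is part of Lemma~\ref{local}.

Lemma~\ref{equiv} gives $\tE\lesssim\Lambda$. The $L^\infty_x$ bounds in \eqref{mainest} follow from
\eqref{sob}, because $F_1-\bM=h_1+\bG$ and
$|\mu^{-1/2}\bG|_2^2\lesssim\eps^2\delta^{-2}\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
By \eqref{hyp} we have $\delta\ge\delta^3\ge\eps^{1-a}+\eps^a\ge\eps^{1/2}$. Consequently
\[
\Lambda^{1/2}\le\big((1+T)K\big)^{1/2}\le\frac{\eps^{1/2}}{1+T}\le\frac\delta t .
\]
By Lemma~\ref{wave},
\[
\big|\mu^{-1/2}(\bM-M_{[\rho^r,u^r,\theta^r]})\big|_2\lesssim|w-w^r|
\lesssim\frac\delta t\big[\ln(1+T)+|\ln\eps|\big].
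\]
We combine these two bounds with \eqref{mainest}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The smooth wave}
The following properties are classical; compare \cite{Xin}.

\begin{lem}\label{wave}
The solution of \eqref{burgers} satisfies $0<w_x\lesssim\delta^{-1}$ and
$\int w_x\,dx=w_+-w_-\lesssim1$. Moreover,
\[
|\p^\alpha w|\le C_\alpha\delta^{1-|\alpha|}w_x\quad(|\alpha|\ge1),\qquad
|w-w^r|\lesssim\frac\delta t\ln\Big(e+\frac t\delta\Big).
\]
\end{lem}
\begin{proof}
We have $w(t,x)=w_0(y)$, where $x=y+tw_0(y)$. With $I=1+tw_0'(y)\ge1$, this gives $\p_x=I^{-1}\p_y$
and $w_x=w_0'/I$. The profile satisfies $|w_0^{(j+1)}|\le C_j\delta^{-j}w_0'$, so
$|\p_y^jI|\le C_j\delta^{-j}I$. This proves the bound for $x$-derivatives. Time derivatives are
eliminated by $w_t=-ww_x$.

Since $x/t=w+y/t$, we have $|w-w^r|\le\min\{|y|/t,\,Ce^{-2|y|/\delta}\}$. Use the first bound when
$|y|\le\delta\ln(e+t/\delta)$ and the second otherwise.
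\end{proof}

\subsection{The collision operator}
We quote three facts, for $-3\le\gamma<-2$. Parts (i) and (ii) are in \cite[Lemmas 3 and 5]{Guo};
see also \cite{DL}. Part (iii) is \cite[Lemma 6.1]{DY}; see also \cite{DYY}.

\begin{lem}\label{known}
\textup{(i)} The matrix $\sigma=\varphi*\mu$ satisfies
$c|\xi|_v^2\le\xi\cdot\sigma(v)\xi\le C|\xi|_v^2$.

\textup{(ii)} If $\int(1,v,|v|^2)f\,dv=0$, then
$-\int fL_\mu f\,\mu^{-1}dv\ge c|f|^2_{\sigma,\mu^{-1/2}}$.

\textup{(iii)} If $\psi$ is a polynomial with $\int(1,v,|v|^2)\psi\mu\,dv=0$, then
$|\p_\beta L_\mu^{-1}(\psi\mu)|\le C_{\psi,\beta,\nu'}\,\mu^{\nu'}$ for all $\beta$ and all
$\nu'\in(0,1)$.
\end{lem}

Estimates of the next kind are well known \cite{Guo,Guo2,CM}. We include proofs because we need
constants that are uniform in the weight.

\begin{lem}\label{coll}
\textup{(i)} If $|\nabla\ln m|_v\lesssim\vv^{(\gamma+2)/2}$, then
\[
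\Big|\int Q(f,g)\,\tilde g\,m^2dv\Big|\lesssim|f|_*\,|g|_{\sigma,m}\,|\tilde g|_{\sigma,m}.
\]
This applies to $m=\bM^{-1/2}$ and to the weights in \textup{(ii)}.

\textup{(ii)} Suppose $\nabla\ln m=pv+O(\vv^{-1})$, with $p$ in a fixed compact subset of $(0,1)$.
Then there are uniform constants $c$, $C$ and $N$ such that
\[
-\int Q(\mu,g)\,g\,m^2dv\ge c|g|^2_{\sigma,m}-C\int_{|v|\le N}m^2g^2dv .
\]

\textup{(iii)} If $g=(g_1,g_2)$ and $\Pi g=0$, then $-\langle\bL g,g\rangle\ge c|g|_\sigma^2$.
\end{lem}
\begin{proof}
(i) Let $\xi=m^{-2}\nabla(m^2\tilde g)$, so that
$\int m^2|\xi|_v^2\,dv\lesssim|\tilde g|^2_{\sigma,m}$. The integral equals
\[
-\int m^2\,\xi\cdot\big((\varphi*f)\nabla g-\mathbf b\,g\big)dv,\qquad
\mathbf b=(-2|z|^\gamma z)*f .
\]
Separating the cases $|v-u|\ge1$ and $|v-u|\le1$, we find
\[
\xi\cdot\varphi(v-u)\xi=|v-u|^\gamma|(v-u)\times\xi|^2
\lesssim\langle u\rangle^5\big(1+|v-u|^{-1}\big)|\xi|_v^2 .
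\]
Since $\varphi\ge0$ and $|z|^{-1}\in L^2_{\rm loc}$, the Cauchy--Schwarz inequality gives
$|\xi\cdot(\varphi*f)\nabla g|\lesssim|f|_*|\xi|_v|\nabla g|_v$.

Split $\mathbf b=\mathbf b_0+\mathbf b_\infty$ according to $|z|\le1$ and $|z|>1$. We have
$|\mathbf b_\infty|\lesssim\vv^{\gamma+1}|f|_*$, which suffices for that part. The kernel of
$\mathbf b_0$ is in $L^{6/5}$, so $|\vv^3\mathbf b_0|_{L^3}\lesssim|f|_*$ by Young's inequality. By
the H\"older and Sobolev inequalities, the remaining part is at most
\[
|\vv^3\mathbf b_0|_{L^3}\,|\vv^{\gamma/2}mg|_{L^6}\,|\vv^{\gamma/2}m\xi|_2
\lesssim|f|_*|g|_{\sigma,m}|\tilde g|_{\sigma,m}.
\]

(ii) We have $\sigma v=-\varphi*\nabla\mu$ and $Q(\mu,g)=\nabla\cdot\sigma(\nabla g+vg)$. With
$G=mg$, the left side equals
\[
\int\nabla G\cdot\sigma\nabla G\,dv
+\int\Big[(v-\nabla\ln m)\cdot\sigma\nabla\ln m-\tfrac12\nabla\cdot(\sigma v)\Big]G^2dv .
\]
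The bracket is $p(1-p)\,v\cdot\sigma v+O(\vv^{\gamma+1})$. By Lemma~\ref{known}(i), it is at least
$c\vv^{\gamma+2}$ for large $|v|$. Since $\int(|\nabla G|_v^2+\vv^{\gamma+2}G^2)\,dv$ is comparable
to $|g|^2_{\sigma,m}$, the claim follows.

(iii) By translation and dilation in $v$ we may take $\bM=\mu$. The first component is
Lemma~\ref{known}(ii). The form for the second component is
$\int\mu\,\nabla(g_2/\mu)\cdot\sigma\nabla(g_2/\mu)\,dv$. It does not change when $g_2$ is replaced
by $g_2-c_0\mu$. Take $m=\mu^{-1/2}$ in (ii), and let $c_0$ be the mean of $g_2/\mu$ on
$\{|v|\le N\}$. By (ii) and Poincar\'e's inequality on this ball, the form controls
$|g_2-c_0\mu|_\sigma^2$. It also controls $c_0^2$, because $c_0=-\int(g_2-c_0\mu)\,dv$.
\end{proof}

\subsection{Local existence and uniqueness}
\begin{lem}\label{local}
There is $\tau>0$, independent of $t_0\in[0,T)$, such that data at time $t_0$ with
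$\cE(t_0)\le C_1\Lambda$ launch a regular solution on $[t_0,t_0+\tau]\cap[0,T]$ satisfying
\eqref{boot}. A solution satisfying \eqref{boot} is the only solution in the class \eqref{class}
with its data.
\end{lem}
\begin{proof}
\textbf{Step 1.} \emph{The linear problem.}
Let $(h^\flat,Y^\flat)$ satisfy \eqref{boot}, and form $Z^\flat$ and $S^\flat$ from this pair. With
the given data, let $Y$ solve Maxwell's evolution equations with current $\int vh_2^\flat\,dv$, and
let $h$ solve
\begin{equation}\label{lin}
\cT h+Z^\flat\cdot\nabla_vJh-\eps^{-1}Q(\bF+h_1^\flat,h)=S^\flat .
\end{equation}
For $h_1\pm h_2$ these are scalar kinetic Fokker--Planck equations. By Lemma~\ref{coll} and
$\p_tW_j=-\frac\kappa2\vv^2W_j$, their left side satisfies G\aa rding's inequality in $\cV_j$. So
Lions' variational method, as in \cite[Appendix A]{Deg}, gives a solution in $\cV_j$ for any data in
$L^2(W_j^2\,dx\,dv)$ and any right side in $\cV_j'$. Cutoff and mollification give the energy
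identity, and with it uniqueness and continuity in $t$.

Each $\p^\alpha_\beta h$ formally solves the same equation, with the commutators of
Section~\ref{s4} added to the right side. These are bounded in $\cV'_{|\alpha|+|\beta|}$ by the
$\cV$-norms of derivatives of lower order, or of the same order and smaller $|\beta|$. For the force
terms this uses $|W_j\nabla_vf|_2\lesssim|f|_{\sigma,W_{j-1}}$. Induction with difference quotients,
taken after a radial cutoff in the case of $v$, shows that $(h,Y)$ is regular.

For quotients in $t$ of $f=h$ or $f=\p_th$, we also need bounded initial values. The function
$f-f(t_0)$ solves the equation with zero data. Its right side is the prescribed value of
$\p_tf(t_0)$, plus a term of norm $O(s)$ in the relevant space $\cV'$ over $[t_0,t_0+s]$. The energy
estimate therefore gives $f(t_0+s)-f(t_0)=O(s)$, as required.

\medskip\noindent\textbf{Step 2.} \emph{Uniform bounds.}
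We repeat the computation of Section~\ref{s4} for \eqref{lin}, with $z\equiv0$. It gives
\[
\frac{dX}{dt}\lesssim\eps^{-1}\big(X+\eps_1^{-1/4}\Lambda\big).
\]
Together with the Maxwell energy identity, this yields $\cE(t)\lesssim\cE(t_0)+\Lambda$ for
$t-t_0\le\eps\eps_1$.

We iterate, starting from the time-independent pair equal to the data. From the second iterate on,
the time derivatives at $t_0$ up to order two are the prescribed ones. In the first iterate only
$\p_t^2(h,Y)(t_0)$ differs, by the terms $\eps^{-1}Q(\p_th_1,F)-\p_tZ\cdot\nabla_vJF$ and
$\int v\,\p_th_2\,dv$. The non-divergence form of $Q$ and $H^2(\R^3)\subset L^\infty$ give
\[
|W_2Q(f,g)|_2\lesssim|f|_*\sum_{|\beta|\le2}|W_{|\beta|}\p_\beta g|_2 .
\]
Using also $s_2=\eps s_1$, \eqref{sob} and \eqref{loss}, we see that these terms add $O(\Lambda)$ to
$\cE(t_0)$. Hence every iterate satisfies $\cE\le C\Lambda\le\eps_1^{-1/4}\Lambda$.

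\medskip\noindent\textbf{Step 3.} \emph{Convergence and uniqueness.}
Let $h$ and $\tilde h$ solve \eqref{lin} with two sets of coefficients. Their difference solves the
equation for $h$, with the right side replaced by
\[
\eps^{-1}Q(h_1^\flat-\tilde h_1^\flat,\tilde F)-(Z^\flat-\tilde Z^\flat)\cdot\nabla_vJ\tilde F,
\qquad \tilde F=\bF\be_1+\tilde h .
\]
Let $W=\mu^{-1/4}e^{-\kappa t\vv^2/2}$ and $\Delta=\|W(h-\tilde h)\|^2+\|Y-\tilde Y\|^2$. Define
$\Delta^\flat$ in the same way from the coefficients. Testing with $W^2(h-\tilde h)$ and using
Lemma~\ref{coll}, we get
\[
\frac{d\Delta}{dt}\le C_*(\Delta+\Delta^\flat).
\]
Here $C_*$ depends only on $\eps$, $\kappa$ and
$\sup_{t,x}(|\tilde F|_{\sigma,W}+|W\nabla_v\tilde F|_2)$. This supremum is uniformly bounded along
the iteration, and it is finite in the class \eqref{class}.

Hence the iteration contracts for small $\tau$. Its limit satisfies \eqref{boot}, by weak lower
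semicontinuity. It solves \eqref{lin} with itself as coefficient, so it is regular by Step~1.
Gauss's law is propagated by conservation of charge. For two solutions of \eqref{VML} we have
$\Delta^\flat=\Delta$, and Gronwall's inequality gives uniqueness.
\end{proof}

\end{document}
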